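\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{An energy proof of well-posedness for stochastic 2D Euler flows with bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Brze\'zniak, Flandoli and Maurelli on strong existence and pathwise uniqueness of bounded solutions to the 2D Euler vorticity equation with Lipschitz transport noise. In dimension two their hypotheses force the tensor $\sum_k\sigma_k\otimes D\sigma_k$ to vanish. This makes Yudovich's energy method available, and a single estimate yields both existence and uniqueness. The measure-preserving stochastic flow is recovered afterwards.
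\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic Euler equation on the torus $\mt^2=(\mr/\mathbb{Z})^2$,
\begin{equation}\label{strat}
d\xi+u^\xi\cdot\nabla\xi\,dt+\sum_{k=1}^\infty\sigma_k\cdot\nabla\xi\circ dW^k=0,\qquad \xi|_{t=0}=\xi_0\in L^\infty(\mt^2).
\end{equation}
The $W^k$ are independent Brownian motions and the $\sigma_k$ are Lipschitz divergence-free vector fields with $\sum_k\sigma_k\sigma_k^*=cI_2$. The velocity is given by the Biot--Savart law
\[
u^\xi=K*\xi=\nabla^\perp\Delta^{-1}\Big(\xi-\int_{\mt^2}\xi\,dx\Big),\qquad \nabla^\perp=(-\partial_2,\partial_1).
\]
As in \cite{BFM}, the rigorous meaning of \eqref{strat} is its It\^o form
\begin{equation}\label{euler}
d\xi+u^\xi\cdot\nabla\xi\,dt+\sum_k\sigma_k\cdot\nabla\xi\,dW^k=\frac c2\Delta\xi\,dt .
\end{equation}
Brze\'zniak, Flandoli and Maurelli \cite{BFM} proved that \eqref{euler} has exactly one bounded solution, and that this solution is carried by a measure-preserving stochastic flow. We give a simpler proof of both facts under the same hypotheses.

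Without noise, there are two classical routes to uniqueness for bounded vorticity. Yudovich \cite{Yud} estimates the kinetic energy of the difference of two solutions; see also \cite{Che}. Marchioro and Pulvirenti \cite{MarPul} compare particle trajectories instead.

The proof in \cite{BFM} takes the second route. It builds flows for log-Lipschitz drifts from Kunita's theory and solves a nonlocal flow equation by iteration on short time intervals. It then shows that every bounded weak solution is transported by its flow, using a commutator lemma, Calder\'on--Zygmund estimates and the It\^o--Kunita--Wentzell formula. The extensions to rough paths \cite{RovTri,GLN} and to jump noise \cite{RZZ} also combine a flow with an analysis of weak transport equations, and they need smoother coefficients. Lang and Crisan \cite{LanCri} work without flows, but with regular vorticities.

Closest to our argument are the papers of Coghi and Maurelli \cite{CogMau} and of Bagnara and Galeati \cite{BagGal}. They prove uniqueness through the expected energy of a difference of solutions, and in \cite{BagGal} the same estimate gives strong existence by vanishing viscosity. We borrow this plan. Their noise, however, is the rough, spatially homogeneous Kraichnan field, whose contribution is computed from its explicit covariance and is coercive. The noise in \eqref{strat} need not be homogeneous and need not regularize.

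For such a noise the energy method meets one obstacle. On a velocity field $v$ the noise acts by $(\sigma_k\cdot\nabla)v+(D\sigma_k)^*v$, as in \cite{Hol,CFH}. When this expression is squared, the mixed term contains a derivative of $v$. Removing it by integration by parts would cost a second derivative of $\sigma_k$, which is not available. Our observation is that the hypotheses of \cite{BFM} imply
\begin{equation}\label{cancel}
\sum_k\sigma_{k,j}\,\partial_i\sigma_{k,l}=0\quad\text{a.e., for all }i,j,l\in\{1,2\},
\end{equation}
so that the mixed terms add up to zero. A trace of \eqref{cancel} is used in \cite[Remark 2.4]{BFM} to derive \eqref{euler}. Identities of this kind are familiar for isotropic noise and in stochastic differential geometry, where \eqref{cancel} says that the Le Jan--Watanabe connection is the Euclidean one \cite{ELL}; a related condition is assumed in \cite{FanLuo}. The point here is that on $\mt^2$ the full identity comes for free.

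The resulting proof of well-posedness uses no flows, commutators, singular integrals or tightness. Besides elementary It\^o calculus, its only stochastic input is the textbook existence theorem for linear coercive SPDEs.

\section{The main results}

We fix $T>0$. The symbols $\lan\cdot,\cdot\ran$ and $\|\cdot\|$ stand for the scalar product and the norm of $L^2(\mt^2)$, for scalar, vector or matrix fields. Functions on $\mt^2$ are identified with periodic functions on $\mr^2$. The hypotheses are those of \cite{BFM}.

\begin{condition}\label{condW}
The datum $\xi_0$ is in $L^\infty(\mt^2)$. The $W^k$ are independent Brownian motions on $(\Omega,\mathcal A,P)$ with respect to a filtration $\mathbb F$, which we take with its usual augmentation.
\end{condition}

\begin{condition}\label{condsigma}
Each $\sigma_k$ is Lipschitz and divergence-free, and for some $c\ge0$
\[
\sum_k\sigma_k\sigma_k^*\equiv cI_2,\qquad L_\sigma^2:=\Big\|\sum_k|D\sigma_k|^2\Big\|_{L^\infty}<\infty .
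\]
\end{condition}

In particular $\sum_k|\sigma_k|^2=2c$ and $\sum_k|\sigma_k(x)-\sigma_k(y)|^2\le L_\sigma^2|x-y|^2$.

We call $f\in L^\infty([0,T]\times\mt^2\times\Omega)$ \emph{weakly progressive} if $\lan f_t,\varphi\ran$ is progressively measurable for each $\varphi\in L^1(\mt^2)$. A \emph{drift} is a field $b=u^\zeta$ with $\zeta$ weakly progressive. After a change on a null set we may assume $\|\zeta_t(\omega)\|_{L^\infty}\le\|\zeta\|_{L^\infty}$ for all $(t,\omega)$. Given a drift $b$ and a viscosity $\nu\ge0$, we consider the linear equation
\begin{equation}\label{lin}
df+b\cdot\nabla f\,dt+\sum_k\sigma_k\cdot\nabla f\,dW^k=\Big(\frac c2+\nu\Big)\Delta f\,dt .
\end{equation}

\begin{definition}\label{defsol}
An $L^\infty$ solution to \eqref{lin} with datum $f_0\in L^\infty(\mt^2)$ is a weakly progressive $f\in L^\infty([0,T]\times\mt^2\times\Omega)$ such that, for each $\varphi\in C^\infty(\mt^2)$, a.s.\ for all $t$,
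\begin{equation}\label{weak}
\lan f_t,\varphi\ran=\lan f_0,\varphi\ran+\int_0^t\Big\lan f_s,\,b_s\cdot\nabla\varphi+\Big(\frac c2+\nu\Big)\Delta\varphi\Big\ran ds+\sum_k\int_0^t\lan f_s,\sigma_k\cdot\nabla\varphi\ran\,dW^k_s .
\end{equation}
An $L^\infty$ solution to \eqref{euler} is an $L^\infty$ solution $\xi$ to \eqref{lin} with $b=u^\xi$, $\nu=0$ and datum $\xi_0$.
\end{definition}

The choice $\varphi=1$ shows that the mean of $f_t$ is conserved. Testing with a countable dense family shows that a.s.\ $\|f_t\|_{L^\infty}\le\|f\|_{L^\infty}$ for all $t$, and that $t\mapsto f_t$ is weakly continuous in $L^2$.

The main result is \cite[Theorem 2.10]{BFM}.

\begin{theorem}\label{mainvort}
Under Conditions \ref{condW} and \ref{condsigma}, equation \eqref{euler} has an $L^\infty$ solution adapted to the completed Brownian filtration. Any two $L^\infty$ solutions with respect to $\mathbb F$ are indistinguishable.
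\end{theorem}

We also obtain its Lagrangian companion, \cite[Theorem 2.14]{BFM}.

\begin{definition}
A measure-preserving stochastic flow is a measurable map $\Phi:[0,T]\times\mt^2\times\Omega\to\mt^2$ with three properties: each $\Phi(x)$ is progressively measurable; a.s.\ $\Phi$ is continuous in $(t,x)$; a.s.\ every $\Phi_t$ preserves Lebesgue measure. It is an Euler flow if, for every $x$,
\begin{equation}\label{flow}
\Phi_t(x)=x+\int_0^t\!\int_{\mt^2}K(\Phi_s(x)-\Phi_s(y))\,\xi_0(y)\,dy\,ds+\sum_k\int_0^t\sigma_k(\Phi_s(x))\,dW^k_s .
\end{equation}
\end{definition}

\begin{theorem}\label{mainflow}
Under Conditions \ref{condW} and \ref{condsigma} there is a unique Euler flow $\Phi$. It is $C^\alpha$ in space for some $\alpha>0$ and $C^\beta$ in time for all $\beta<1/2$. The solution to \eqref{euler} is the image measure $\xi_t=(\Phi_t)_\#\xi_0$.
\end{theorem}

\subsection{The strategy}

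In Section \ref{seclin} we compare two solutions of \eqref{lin}, with different drifts and viscosities, through the energy of their difference. We also solve \eqref{lin} for $\nu>0$. In Section \ref{secvort} the comparison gives uniqueness at once. It also shows that a Picard scheme whose $n$-th step has viscosity $1/n$ converges on the whole of $[0,T]$. This proves Theorem \ref{mainvort}.

Section \ref{secflow} is needed only for Theorem \ref{mainflow}. By then the velocity is known, so no nonlocal equation is left to solve.

\subsection{The kernel $K$ and the modulus $\gamma$}

For $r\ge0$ put
\begin{equation}\label{gamma}
\gamma(r)=\inf_{p\ge0}\,(pr+e^{-p}).
\end{equation}
Thus $\gamma(0)=0$, $\gamma(r)=r(1-\log r)$ for $0<r\le1$, and $\gamma(r)=1$ for $r\ge1$. This function is continuous, nondecreasing and concave. The next two lemmas are classical (see e.g.\ \cite{Che}); their short proofs are in the appendices.

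\begin{lemma}\label{osgood}
Let $A,B\ge0$ and $\delta\in[0,1]$. If $y:[0,T]\to[0,\infty)$ is bounded and measurable, and $y(t)\le\delta+\int_0^t(A\gamma(y)+By)\,ds$ for all $t$, then
\[
y(t)\le(1+AT)\,e^{BT}\,\delta^{\exp(-AT)}\quad\text{for all }t.
\]
\end{lemma}

\begin{lemma}\label{kernel}
The kernel $K$ is integrable. There are smooth divergence-free kernels $K_p$, $p\ge0$, and an absolute constant $C$ with the following property. If $\|\zeta\|_{L^\infty}\le M$, then $b=K*\zeta$ and $b_p=K_p*\zeta$ satisfy
\begin{gather}
\|b\|_{L^\infty}\le CM,\qquad\|b-b_p\|_{L^\infty}\le CMe^{-p},\qquad\|Db_p\|_{L^\infty}\le CM(1+p),\label{split}\\
|b(x)-b(y)|\le CM\gamma(|x-y|).\label{loglip}
\end{gather}
\end{lemma}

From now on $C$ denotes a constant that may change from line to line. It depends only on $T$, $c$, $L_\sigma$ and the bound $M$ in force.

\section{The linear stochastic equation}\label{seclin}

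\subsection{The energy estimate}

\begin{lemma}\label{lemcancel}
Condition \ref{condsigma} implies \eqref{cancel}.
\end{lemma}

\begin{proof}
Put $B_{jil}=\sum_k\sigma_{k,j}\partial_i\sigma_{k,l}$. By Cauchy--Schwarz this series converges a.e., with bounded partial sums. We may therefore differentiate $\sum_k\sigma_{k,j}\sigma_{k,l}=c\delta_{jl}$ term by term in the sense of distributions. Together with $\operatorname{div}\sigma_k=0$, this gives
\[
B_{jil}=-B_{lij},\qquad B_{j11}+B_{j22}=0 .
\]
By the first relation, $B_{1i1}=B_{2i2}=0$. By the second, $B_{122}=-B_{111}=0$ and $B_{211}=-B_{222}=0$. By the first again, $B_{221}=B_{112}=0$. These are all eight components.
\end{proof}

Write $g^\perp=(-g_2,g_1)$. Let $\Pi$ be the orthogonal projection of $L^2(\mt^2;\mr^2)$ onto the space $H$ of divergence-free fields with zero mean.

\begin{lemma}\label{lemkey}
Let $\theta\in L^2(\mt^2)$ have zero mean and let $v=u^\theta$. Then
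\begin{equation}\label{noise}
\sum_k\|\Pi(\theta\sigma_k^\perp)\|^2\le c\|\theta\|^2+L_\sigma^2\|v\|^2 .
\end{equation}
If moreover $\|\theta\|\le2M$ and $b=u^\zeta$ with $\|\zeta\|_{L^\infty}\le M$, then
\begin{equation}\label{drift}
|\lan v,\theta b^\perp\ran|\le C\big(\|v\|^2+\gamma(\|v\|^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta=\partial_1v_2-\partial_2v_1$ and, by Parseval's identity, $\|v\|\le\|Dv\|=\|\theta\|$. For a Lipschitz field $g$, a componentwise check gives
\begin{equation}\label{lie}
\theta g^\perp=(g\cdot\nabla)v+(Dg)^*v-\nabla(g\cdot v),\qquad\text{where }((Dg)^*v)_i=\sum_lv_l\,\partial_ig_l .
\end{equation}
Take $g=\sigma_k$. Since $\Pi$ is a contraction and annihilates gradients,
\[
\sum_k\|\Pi(\theta\sigma_k^\perp)\|^2\le\sum_k\|(\sigma_k\cdot\nabla)v\|^2+2\sum_{i,j,l}\int_{\mt^2}B_{jil}\,v_l\,\partial_jv_i\,dx+\sum_k\|(D\sigma_k)^*v\|^2 .
\]
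The first term on the right equals $c\|Dv\|^2=c\|\theta\|^2$. The second vanishes by Lemma \ref{lemcancel}. The third is at most $L_\sigma^2\|v\|^2$. This proves \eqref{noise}.

Next take $g=b_p$. As $v$ and $b_p$ are divergence-free, the first and last terms on the right of \eqref{lie} are orthogonal to $v$. Hence, by \eqref{split},
\[
|\lan v,\theta b^\perp\ran|\le|\lan v,(Db_p)^*v\ran|+\|v\|\,\|\theta\|\,\|b-b_p\|_{L^\infty}\le C\big((1+p)\|v\|^2+e^{-p}\big).
\]
The infimum over $p$ gives \eqref{drift}.
\end{proof}

Let $(\varphi_j)_{j\ge1}$ be the nonconstant real trigonometric eigenfunctions, $-\Delta\varphi_j=\lambda_j\varphi_j$ with $\lambda_j\uparrow\infty$, normalized by $\|\nabla\varphi_j\|=1$. The fields $e_j=\nabla^\perp\varphi_j$ form an orthonormal basis of $H$. The functions $\sqrt{\lambda_j}\varphi_j$ form an orthonormal basis of the zero-mean subspace of $L^2$. For a function $\theta$ and a vector field $g$ in $L^2$,
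\begin{equation}\label{basis}
\lan\theta,\varphi_j\ran=-\lan u^\theta,e_j\ran,\qquad\lan g,\nabla\varphi_j\ran=\lan g^\perp,e_j\ran .
\end{equation}

\begin{proposition}\label{energy}
Let $f$ and $f'$ be $L^\infty$ solutions to \eqref{lin} with the same datum, with drifts $b=u^\zeta$, $b'=u^{\zeta'}$ and viscosities $\nu,\nu'$ respectively. Suppose that $f,f',\zeta,\zeta'$ are bounded by $M$. Then $y(t)=E\|u^{f_t}-u^{f'_t}\|^2$ satisfies
\begin{equation}\label{main}
y(t)\le C(\nu+\nu')+C\int_0^t\Big(y(s)+\gamma(y(s))+E\|b_s-b'_s\|^2\Big)ds .
\end{equation}
\end{proposition}

\begin{proof}
The difference $\theta=f-f'$ has zero mean. Put
\[
v=u^\theta,\qquad g=\theta b+f'(b-b'),\qquad q=\tfrac c2\theta+\nu f-\nu'f'.
\]
By \eqref{weak},
\[
d\lan\theta,\varphi_j\ran=\big(\lan g,\nabla\varphi_j\ran-\lambda_j\lan q,\varphi_j\ran\big)dt+\sum_k\lan\theta\sigma_k,\nabla\varphi_j\ran\,dW^k .
\]
This is a bounded real It\^o process with bounded coefficients. Apply It\^o's formula to its square and take expectations. Using \eqref{basis}, we get
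\[
E\lan v_t,e_j\ran^2=E\int_0^t\Big(-2\lan v,e_j\ran\lan g^\perp,e_j\ran-2\lambda_j\lan\theta,\varphi_j\ran\lan q,\varphi_j\ran+\sum_k\lan\theta\sigma_k^\perp,e_j\ran^2\Big)ds .
\]
Now sum over $j$. By Bessel's inequality the partial sums of the integrand are bounded by $2\|v\|\|g\|+2\|\theta\|\|q\|+2c\|\theta\|^2$, so dominated convergence applies. We find
\begin{align*}
y(t)=E\int_0^t\Big(&-2\lan v,\theta b^\perp\ran-2\lan v,f'(b-b')^\perp\ran-2\lan\theta,\nu f-\nu'f'\ran\\
&+\Big[\sum_k\|\Pi(\theta\sigma_k^\perp)\|^2-c\|\theta\|^2\Big]\Big)ds .
\end{align*}
The first term is controlled by \eqref{drift}. The second is at most $M(\|v\|^2+\|b-b'\|^2)$ and the third at most $4M^2(\nu+\nu')$. The bracket is at most $L_\sigma^2\|v\|^2$ by \eqref{noise}. Finally $E\gamma(\|v\|^2)\le\gamma(y)$ by Jensen's inequality.
\end{proof}

\subsection{Positive viscosity}

We use the linear case of the variational existence theorem \cite{Par,KryRoz}; see also \cite[Theorem 4.2.4]{PreRoc}. It reads as follows. Let $\mathcal L(t,\omega):H^1\to H^{-1}$ and $\mathcal M=(\mathcal M_k)_k:H^1\to\ell^2(L^2)$ be uniformly bounded linear operators, with $\mathcal L$ progressively measurable. Assume that, for some $\nu>0$,
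\[
2\lan\mathcal Lf,f\ran+\sum_k\|\mathcal M_kf\|^2\le-2\nu\|\nabla f\|^2\qquad\text{for all }f\in H^1.
\]
Then, for each $f_0\in L^2$, the equation $df=\mathcal Lf\,dt+\sum_k\mathcal M_kf\,dW^k$ has a unique adapted solution in $L^2(\Omega;C([0,T];L^2))\cap L^2([0,T]\times\Omega;H^1)$.

\begin{proposition}\label{viscous}
Let $b$ be a drift and $\nu>0$. For every $f_0\in L^\infty(\mt^2)$, equation \eqref{lin} has an $L^\infty$ solution $S^{b,\nu}f_0$ which depends linearly on $f_0$. If $f_0$ takes values in a compact interval $I$, then so does $S^{b,\nu}f_0$.
\end{proposition}

\begin{proof}
Take $\mathcal L=(\frac c2+\nu)\Delta-b\cdot\nabla$ and $\mathcal M_k=-\sigma_k\cdot\nabla$. The coercivity condition holds with equality, because $b$ is bounded and divergence-free and $\sum_k|\sigma_k\cdot\nabla f|^2=c|\nabla f|^2$. Let $f=S^{b,\nu}f_0$ be the variational solution. It satisfies \eqref{weak} and is linear in $f_0$ by uniqueness.

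It remains to prove the maximum principle, which is done in the usual way. Choose a convex $F\in C^2(\mr)$, with $F''$ bounded, that is zero on $I$ and positive elsewhere. Let a superscript $\delta$ denote mollification in space. For each $x$, $f^\delta(x)$ is a real It\^o process. Apply It\^o's formula to $F(f^\delta(x))$, take expectations and integrate in $x$. Since $F(f_0^\delta)=0$,
\begin{align*}
E\int_{\mt^2}F(f^\delta_t)\,dx=E\int_0^t\!\int_{\mt^2}\Big(&-F'(f^\delta)(b\cdot\nabla f)^\delta-\Big(\frac c2+\nu\Big)F''(f^\delta)|\nabla f^\delta|^2\\
&+\frac12F''(f^\delta)\sum_k|(\sigma_k\cdot\nabla f)^\delta|^2\Big)dx\,ds .
\end{align*}
Let $\delta\to0$. As $f\in L^2([0,T]\times\Omega;H^1)$, every mollified quantity converges in $L^2$ (with values in $\ell^2$ for the last one). Moreover $F'$ is Lipschitz, and $F''(f^\delta)\to F''(f)$ boundedly in measure. Since $\int b\cdot\nabla F(f)\,dx=0$, we obtain
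\[
E\int_{\mt^2}F(f_t)\,dx=-\nu E\int_0^t\!\int_{\mt^2}F''(f)|\nabla f|^2dx\,ds\le0 .
\]
So $f_t$ takes values in $I$ a.s., for all $t$ simultaneously by continuity in $L^2$.
\end{proof}

\section{The stochastic Euler vorticity equation}\label{secvort}

\begin{proof}[Proof of Theorem \ref{mainvort}]
\textbf{First step: uniqueness.} Let $\xi,\xi'$ be $L^\infty$ solutions and let $M$ bound both. Apply Proposition \ref{energy} with $f=\zeta=\xi$, $f'=\zeta'=\xi'$ and $\nu=\nu'=0$. It gives
\[
y(t)\le C\int_0^t\big(y+\gamma(y)\big)ds,
\]
so $y=0$ by Lemma \ref{osgood}. As the means agree, $\xi_t=\xi'_t$ a.s.\ for each $t$. By weak continuity the two processes are indistinguishable.

\textbf{Second step: a Cauchy sequence.} We now work with the completed Brownian filtration and put $M=\|\xi_0\|_{L^\infty}$. Let $\xi^0_t=\xi_0$ for all $t$, and define
\[
\xi^n=S^{b^n,1/n}\xi_0,\qquad b^n=u^{\xi^{n-1}},\qquad n\ge1 .
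\]
By Proposition \ref{viscous}, $|\xi^n|\le M$. The functions $y_N(t)=\sup_{n,m\ge N}E\|u^{\xi^n_t}-u^{\xi^m_t}\|^2$ are bounded and decrease to a limit $y$. By \eqref{main},
\[
y_{N+1}(t)\le\frac CN+C\int_0^t\big(y_N+\gamma(y_N)\big)ds .
\]
Let $N\to\infty$. Lemma \ref{osgood} gives $y=0$.

\textbf{Third step: the limit.} The $\xi^n$ are continuous adapted processes with values in
\[
\mathcal B=\Big\{f\in L^\infty(\mt^2):\ |f|\le M,\ \int f\,dx=\int\xi_0\,dx\Big\}.
\]
We give $\mathcal B$ the metric $d(f,g)=\|u^f-u^g\|$. By \eqref{basis},
\begin{equation}\label{tail}
0\le d(f,g)^2-\sum_{j\le J}\lan f-g,\varphi_j\ran^2\le\frac{4M^2}{\lambda_{J+1}} .
\end{equation}
So $d$ metrizes weak $L^2$ convergence on $\mathcal B$, and $\mathcal B$ is compact. By the second step, $\xi^n$ converges in $dt\otimes P$-measure to a progressively measurable $\mathcal B$-valued process $\tilde\xi$.

Fix $\varphi\in C^\infty(\mt^2)$. The maps
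\[
(f,g)\mapsto\lan f,u^g\cdot\nabla\varphi\ran,\qquad f\mapsto\lan f,\Delta\varphi\ran,\qquad f\mapsto\big(\lan f,\sigma_k\cdot\nabla\varphi\ran\big)_k\in\ell^2
\]
are bounded and continuous on $\mathcal B\times\mathcal B$ and $\mathcal B$. For the last one we use $\sum_k\|\sigma_k\|^2<\infty$. By bounded convergence and Doob's inequality, the right-hand side of \eqref{weak} for $\xi^n$ converges in $L^2(\Omega;C([0,T]))$. Its limit is the same expression with $f=\tilde\xi$, $b=u^{\tilde\xi}$ and $\nu=0$.

In particular each $\lan\xi^n,\varphi_j\ran$ converges uniformly in time, in probability. By \eqref{tail}, $\xi^n$ converges in probability in $C([0,T];\mathcal B)$ to a continuous adapted process $\xi$. Since $\xi=\tilde\xi$ for a.e.\ $(t,\omega)$, the process $\xi$ satisfies \eqref{weak} with $b=u^\xi$ and $\nu=0$. It is therefore an $L^\infty$ solution to \eqref{euler}.
\end{proof}

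\begin{remark}
Stability under regularization of the kernel comes from the same estimate. Let $K^\eps=K*\rho_\eps$, where $\rho_\eps$ is a nonnegative approximate identity. Convolution with $\rho_\eps$ maps $\mathcal B$ into itself and does not increase $d$. The proof above thus yields a unique solution $\xi^\eps$ of the equation with kernel $K^\eps$. Since
\[
\|K*\xi-K^\eps*\xi^\eps\|\le M\|K-K^\eps\|_{L^1}+d(\xi,\xi^\eps),
\]
Proposition \ref{energy} and Lemma \ref{osgood} give $\sup_tE\,d(\xi_t,\xi^\eps_t)^2\le C\|K-K^\eps\|_{L^1}^\kappa$ for some $\kappa>0$ and all small $\eps$.
\end{remark}

\section{Stochastic Euler flows}\label{secflow}

Fix a drift $b=u^\zeta$ with $|\zeta|\le M$, and consider
\begin{equation}\label{sde}
dX=b_t(X)\,dt+\sum_k\sigma_k(X)\,dW^k,\qquad X_0=x .
\end{equation}
The first lemma is the standard moment argument, as in \cite[Section 4.1]{BFM}. Like \cite{RZZ}, we keep the coefficient of $\gamma$ independent of the order of the moment.

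\begin{lemma}\label{lemsde}
For each $x$, equation \eqref{sde} has a unique solution. The solutions have a version $\Phi_t(x)$ which is $C^\alpha$ in $x\in\mt^2$ for some $\alpha>0$ and $C^\beta$ in $t$ for all $\beta<1/2$.
\end{lemma}

\begin{proof}
We work in $\mr^2$ and write $b_\infty=b$. Let $X,X'$ solve \eqref{sde} with drifts $b_p,b_q$, where $p,q\in[0,\infty]$, starting from $x,x'$. Put $r=|X-X'|$. By Lemma \ref{kernel},
\[
|b_p(X)-b_q(X')|\le A\gamma(r)+\eta,\qquad\eta=C(e^{-p}+e^{-q}),
\]
where $A$ depends only on $M$. For $m\ge2$, the explicit form of $\gamma$ and Young's inequality give
\[
mr^{m-1}\gamma(r)\le\gamma(r^m)+mr^m,\qquad mr^{m-1}\eta\le mr^m+\eta^m .
\]
All moments of $r$ are finite, since the coefficients are bounded. By It\^o's formula and Jensen's inequality,
\[
Er_t^m\le|x-x'|^m+T\eta^m+\int_0^t\big(A\gamma(Er_s^m)+C_mEr_s^m\big)ds .
\]
Put $\kappa=e^{-AT}$. Lemma \ref{osgood} yields
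\begin{equation}\label{moment}
Er_t^m\le C_m\big(|x-x'|^m+T\eta^m\big)^\kappa
\end{equation}
whenever the quantity in parentheses is at most $1$. The case $p=q=\infty$, $x=x'$ is uniqueness.

For an integer $n$ the drift $b_n$ is Lipschitz, uniformly in $(t,\omega)$, so Picard iteration gives a solution $X^n$. By \eqref{moment}, $(X^n)$ is Cauchy in $L^2([0,T]\times\Omega)$. Since $b_n\to b$ uniformly and $b$ satisfies \eqref{loglip}, the integrals in the equation converge in $L^2(\Omega;C([0,T]))$. The limit $X^x$ solves \eqref{sde}, and $X^{x+l}=X^x+l$ for $l\in\mathbb Z^2$ by uniqueness.

Finally, \eqref{moment} and Burkholder's inequality give, for $|x-x'|\le1$ and all $m\ge2$,
\[
E|X^x_t-X^{x'}_s|^m\le C_m\big(|x-x'|^{m\kappa}+|t-s|^{m/2}\big).
\]
Kolmogorov's criterion \cite[Theorem 1.4.1]{Kun}, with $m$ large, provides a version that is H\"older of any order less than $\kappa$ in $x$ and less than $1/2$ in $t$.
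\end{proof}

The next lemma gives both the preservation of measure and the representation of the vorticity. Its proof is a coupling estimate in the spirit of Dobrushin \cite{Dob}: mass that starts near $x$ stays near $\Phi_t(x)$.

\begin{lemma}\label{lemrepr}
Let $f$ be an $L^\infty$ solution to \eqref{lin} with $\nu=0$ and $f_0\ge0$. Then a.s.\ $f_t=(\Phi_t)_\#f_0$ for all $t$.
\end{lemma}

\begin{proof}
Let $\varrho(z)=\pi^{-2}(\sin^2\pi z_1+\sin^2\pi z_2)$. If $r<1$ denotes the distance of $z$ from $0$ in $\mt^2$, then
\[
r^2/3\le\varrho(z)\le r^2,\qquad|\nabla\varrho(z)|\le2r,\qquad|D^2\varrho(z)|\le C.
\]
Divide $\mt^2$ into squares $Q$ of side $1/n$ and put $\nu=n^{-2}$. For each $Q$ with $m_Q=\int_Qf_0\,dx>0$, let $g^Q=S^{b,\nu}(f_01_Q/m_Q)$. By Proposition \ref{viscous}, $g^Q_t$ is a probability density.

Fix $x\in Q$, write $X=\Phi(x)$ and put
\[
w(t)=E\int_{\mt^2}\varrho(y-X_t)\,g^Q_t(y)\,dy .
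\]
The function $\varrho(y-X)$ is a finite sum of products $\varphi(y)\psi(X)$ of smooth functions. So \eqref{weak}, \eqref{sde} and the It\^o product rule give $w(t)=w(0)+E\int_0^t\!\int_{\mt^2}R\,g^Q_s\,dy\,ds$, where
\[
R=(b(y)-b(X))\cdot\nabla\varrho+(c+\nu)\Delta\varrho-\sum_k\sigma_k(y)\cdot D^2\varrho\,\sigma_k(X)
\]
and the derivatives of $\varrho$ are evaluated at $y-X$. Put $\delta_k=\sigma_k(y)-\sigma_k(X)$. Since $\sum_k\sigma_k\sigma_k^*=cI_2$,
\[
R=(b(y)-b(X))\cdot\nabla\varrho+\frac12\sum_k\delta_k\cdot D^2\varrho\,\delta_k+\nu\Delta\varrho\le C\big(r\gamma(r)+r^2+\nu\big).
\]
Both $r\gamma(r)$ and $r^2$ are at most $\gamma(r^2)$, and $\gamma(r^2)\le3\gamma(\varrho)$ by concavity. As $w(0)\le2n^{-2}$, Jensen's inequality gives
\[
w(t)\le Cn^{-2}+C\int_0^t\gamma(w)\,ds .
\]
By Lemma \ref{osgood}, $w(t)\le Cn^{-2\kappa}$ for large $n$, with $C$ and $\kappa>0$ independent of $n$, $Q$ and $x$.

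By linearity, $f^n:=S^{b,\nu}f_0=\sum_Qm_Qg^Q$. Hence, for smooth $\varphi$,
\[
\lan f^n_t,\varphi\ran-\lan f_0,\varphi\circ\Phi_t\ran=\sum_Q\int_Qf_0(x)\int_{\mt^2}\big(\varphi(y)-\varphi(\Phi_t(x))\big)g^Q_t(y)\,dy\,dx .
\]
By Cauchy--Schwarz, the $L^1(\Omega)$ norm of this is at most $C\|\nabla\varphi\|_{L^\infty}\|f_0\|_{L^1}n^{-\kappa}$.

On the other hand $|f^n|\le\|f_0\|_{L^\infty}$. Proposition \ref{energy}, with equal drifts, and Lemma \ref{osgood} give $E\|u^{f^n_t}-u^{f_t}\|^2\to0$. The means agree, so $\lan f^n_t,\varphi\ran\to\lan f_t,\varphi\ran$ in $L^2(\Omega)$.

Therefore $\lan f_t,\varphi\ran=\lan f_0,\varphi\circ\Phi_t\ran$ a.s., for each $t$ and each smooth $\varphi$. By continuity and separability this holds a.s.\ for all $t$ and all $\varphi\in C(\mt^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainflow}]
\textbf{Existence.} Let $\xi$ be the solution to \eqref{euler}, let $M=\|\xi_0\|_{L^\infty}$, and let $\Phi$ be given by Lemma \ref{lemsde} for $b=u^\xi$. Constants solve \eqref{lin}, because $b$ and the $\sigma_k$ are divergence-free. Lemma \ref{lemrepr} with $f=1$ shows that $\Phi$ is measure-preserving. With $f=\xi+M$ it then shows that $\xi_t=(\Phi_t)_\#\xi_0$. Hence
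\[
u^{\xi_t}(z)=\int_{\mt^2}K(z-\Phi_t(y))\,\xi_0(y)\,dy,
\]
and \eqref{sde} becomes \eqref{flow}.

\textbf{Uniqueness.} Let $\Psi$ be an Euler flow and put $\xi'_t=(\Psi_t)_\#\xi_0$. Since $\Psi_t$ preserves measure, $|\lan\xi_0,\varphi\circ\Psi_t\ran|\le M\|\varphi\|_{L^1}$. So $\xi'$ is a weakly progressive density bounded by $M$, and $\Psi(x)$ solves \eqref{sde} with $b=u^{\xi'}$.

Apply It\^o's formula to $\varphi(\Psi_t(x))$ and integrate against $\xi_0(x)\,dx$. The integrands are bounded, so the stochastic Fubini theorem applies and shows that $\xi'$ solves \eqref{euler}. By Theorem \ref{mainvort}, $\xi'=\xi$. By Lemma \ref{lemsde}, $\Psi(x)=\Phi(x)$ a.s.\ for each $x$, hence for all $x$ at once by continuity.
\end{proof}

\appendix

\section{Proof of Lemma \ref{osgood}}

We may assume $\delta>0$, since the case $\delta=0$ follows by letting $\delta\downarrow0$. Put
\[
Y(t)=\delta+\int_0^t(A\gamma(y)+By)\,ds\ge y(t),\qquad p(t)=e^{-At}\log(1/\delta)\ge0 .
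\]
By \eqref{gamma}, $Y'\le A(pY+e^{-p})+BY$ a.e. Since $p'=-Ap$, the function $Z=Ye^p$ satisfies $Z'\le A+BZ$ and $Z(0)=1$. Hence $Z\le(1+AT)e^{BT}$. It remains to note that $e^{-p(t)}\le\delta^{\exp(-AT)}$.\qed

\section{Proof of Lemma \ref{kernel}}

The heat kernel $h_s$ of $\mt^2$ satisfies
\[
\|D^mh_s\|_{L^1}\le Cs^{-m/2}e^{-s},\qquad m=1,2,\quad s>0.
\]
For $s\le1$ this holds because $h_s$ is the periodization of the Gaussian kernel. For $s\ge1$ it is read off the Fourier series. Comparing Fourier coefficients gives $K=-\int_0^\infty\nabla^\perp h_s\,ds$, so $K\in L^1$. Put
\[
K_p=-\int_{e^{-2p}}^\infty\nabla^\perp h_s\,ds .
\]
Integrating the bounds on $h_s$, we get $\|K-K_p\|_{L^1}\le Ce^{-p}$ and $\|DK_p\|_{L^1}\le C(1+p)$. This proves \eqref{split}.

For $r=|x-y|$ it follows that $|b(x)-b(y)|\le CM(r+pr+e^{-p})$ for all $p\ge0$. When $r\le1$, take the infimum over $p$ and use $r\le\gamma(r)$ to obtain \eqref{loglip}. When $r\ge1$, \eqref{loglip} follows from the boundedness of $b$.\qed

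\end{document}
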